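\documentclass[final,3p]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{frontmatter}
\title{Nonnegative Fourier phase retrieval is strongly NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffraction experiments record only the modulus of a signal's Fourier transform.
To compensate, one usually assumes that the signal is nonnegative, has known support, or is sparse.
This paper determines the worst-case complexity of reconstruction under these assumptions.
For exact data, we show that all three problems are $\NP$-hard, and that they require time exponential in the signal length under the exponential time hypothesis.
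We then show that the nonnegative problem is strongly $\NP$-hard: it stays hard when the autocorrelation is given exactly and consists of integers of polynomial size.
The same construction rules out, for all three problems, any algorithm that fits the data to relative accuracy $\varepsilon$ in time polynomial in the length and in $1/\varepsilon$, unless $\mathsf{P}=\NP$.
Strong hardness of the nonnegative problem extends to every fixed dimension and to periodic signals.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Identify a signal $x=(x_0,\ldots,x_n)\in\R^{n+1}$ with the polynomial $x(z)=\sum_t x_tz^t$, whose restriction to the unit circle is the Fourier transform of $x$.
The \textit{Fourier phase retrieval problem} asks for $x$ given the modulus of this transform, or equivalently, given the \textit{autocorrelation}
\begin{equation*}
a_s(x):=\sum_{t=0}^{n-s}x_tx_{t+s},\qquad s=0,\ldots,n.
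\end{equation*}
This is the basic model of diffraction imaging and of several techniques in astronomy and optics~\cite{BendoryBE:17}.
Exponentially many signals can share an autocorrelation~\cite{BruckS:79,BeinertP:15}, and so practical methods impose a constraint.
Fienup's algorithms use nonnegativity and a known support~\cite{Fienup:78,Fienup:82}, while many later methods use sparsity~\cite{JaganathanOH:17,RanieriCLV:13,ShechtmanBE:14}.

Much is known about when such constraints make the solution unique.
For example, Beinert~\cite{Beinert:17} showed that nonnegativity gives uniqueness on one set of signals of positive measure, and fails to do so on another.
Less is known about the cost of finding a solution.
The closest results are the following:

\begin{itemize}
\item With no constraint, one solution (the minimum-phase solution) can be computed efficiently~\cite{HuangES:16}.
\item If the constraint is a prescribed value of $x_0$, the problem is $\NP$-hard~\cite{SahinoglouC:91}. In this setting, Huang and Xu~\cite{HuangX:22} showed that no algorithm reaches accuracy $\varepsilon$ in time $\operatorname{poly}(n)\log(1/\varepsilon)$ unless $\mathsf{P}=\NP$.
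\item If the Fourier transform is replaced by inner products with $M+1$ efficiently computable vectors in general position in $\R^M$, then choosing the missing signs is $\NP$-complete~\cite{FickusMNW:14}. See~\cite{PrzybylekS:26} for a related result on polynomial interpolation.
\item If the entries must be $0$ or $1$, we have the turnpike problem, which factorization over $\Z$ solves in time polynomial in $n$~\cite{RosenblattS:82,LemkeSS:03}. It becomes $\NP$-hard when the distances contain errors~\cite{CieliebakEP:05}.
\end{itemize}

To our knowledge, the complexity under nonnegativity, support or sparsity constraints has not been determined.
Moreover, the hardness results in the second and third items depend on exponentially fine precision, so they leave room for algorithms that are efficient at realistic precision.
The last item suggests that such algorithms might exist whenever the data are exact and of moderate size.

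In the next section, we give a short reduction showing that all three constrained problems are $\NP$-hard for exact data.
It also shows that $2^{\Theta(n)}$ is the correct running time under the exponential time hypothesis.
This reduction uses integers with many digits.

Section~3 contains the main result, which removes the need for large integers.
We construct an integer signal with entries of polynomial size for which it is $\NP$-hard to decide whether some nonnegative real signal has the same autocorrelation.
Thus the factorization algorithm for $0/1$ signals has no analogue for nonnegative signals unless $\mathsf{P}=\NP$.
The construction tolerates inverse-polynomial errors, and in that form it covers support and sparsity constraints as well.

Section~4 transfers the results for exact data to higher dimensions and, for nonnegativity, to periodic signals.
It ends with the cases that our methods leave open.

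\section{Hardness from exact data}

For $x\in\R^{n+1}$, let $x^*(z):=z^nx(1/z)$ denote the reversed signal.
On the unit circle we have $x(z)x^*(z)=z^n|x(z)|^2$, and the coefficient of $z^{n\pm s}$ in $xx^*$ is $a_s(x)$.
We call $x$ and $y$ \textit{homometric} if $xx^*=yy^*$.
Throughout, $\|f\|$ denotes the sum of the absolute values of the coefficients of a polynomial $f$.
This norm satisfies $\|fg\|\leq\|f\|\|g\|$, and it bounds $|f|$ on the unit circle.
We study the following three problems:

\begin{problem}
\label{prob.main}
Given integers $a_0,\ldots,a_n$, does there exist $x\in\R^{n+1}$ with $a_s(x)=a_s$ for every $s$ such that
\begin{itemize}
\item \textsc{NonnegativeRetrieval}: $x_t\geq0$ for every $t$?
\item \textsc{SupportRetrieval}: $x_t=0$ for every $t$ in a given set $H$?
\item \textsc{SparseRetrieval}: $x$ has at most a given number $k$ of nonzero entries?
\end{itemize}
\end{problem}

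To see where the difficulty lies, consider an example.
The signals
\begin{equation*}
(2+z)(3+z)=6+5z+z^2,\qquad (1+2z)(3+z)=3+7z+2z^2
\end{equation*}
both have autocorrelation $(62,35,6)$, since reversing one factor does not change $xx^*$.
The ratio $x_1/x_0$ is additive over factors: it is $\frac12+\frac13$ for the first signal and $2+\frac13$ for the second.
Nonnegativity of $x_1$ is therefore a linear inequality in the choices of which factors to reverse, as observed in~\cite{Beinert:17}.
The entry $x_{n-1}$ gives a second inequality, and we will arrange for the two to force an equation.

Given positive integers $c_1,\ldots,c_m$ with sum $S$, put $T:=25\cdot3^mS$ and $n:=2m+5$, and define
\begin{equation*}
q_i^{+}:=T+4c_iz+2Tz^2,\qquad q_i^{-}:=2T+4c_iz+Tz^2,\qquad r:=T-3Sz+Tz^2.
\end{equation*}
For $\sigma\in\{\pm1\}^m$, let $x^\sigma:=(1+z^3)\,r\prod_{i=1}^mq_i^{\sigma_i}\in\Z^{n+1}$.

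\begin{lemma}
\label{lem.flips}
The signals $x^\sigma$ have the following properties:
\begin{itemize}
\item[(a)] They are mutually homometric, and every real signal homometric to them is $\pm x^\sigma$ for some $\sigma$.
\item[(b)] $x^\sigma_1/x^\sigma_0=-x^\sigma_{n-1}/x^\sigma_n=\frac1T\sum_i\sigma_ic_i$.
\item[(c)] $x^\sigma_t>0$ for every $t\notin\{1,n-1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The polynomials $1+z$, $1-z+z^2$, $r$ and $q_i^\pm$ are irreducible over $\R$, as the quadratics have negative discriminant.
Reversal fixes the first three and interchanges $q_i^+$ with $q_i^-$, so the $x^\sigma$ are homometric.
No two of these irreducibles are proportional, except for $q_i^\pm=q_j^\pm$ when $c_i=c_j$.
If $xx^*=x^\sigma(x^\sigma)^*$, then $x_0x_n\neq0$.
By unique factorization, $x$ is a scalar times the product of the first three irreducibles and one of $q_i^\pm$ for each $i$.
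The scalar must have square $1$.

(b) The ratio of the linear term to the constant term is $(3+\sigma_i)c_i/T$ for $q_i^{\sigma_i}$, it is $-3S/T$ for $r$, and it is $0$ for $1+z^3$.
Adding these gives $x_1^\sigma/x_0^\sigma$.
The other formula follows from $(x^\sigma)^*=x^{-\sigma}$.

(c) Let $u$ be obtained from $T^{-m-1}x^\sigma$ by deleting the linear terms of $r$ and of each $q_i^{\sigma_i}$.
Then $u$ is $1+z^3$ times a polynomial in $z^2$ of degree $m+1$ with positive integer coefficients.
Hence $u_t\geq1$ for $t=0,2,\ldots,2m+2$ and for $t=3,5,\ldots,2m+5$, that is, for all $t\notin\{1,n-1\}$.
Finally,
\begin{equation*}
\|T^{-m-1}x^\sigma-u\|
\leq2\bigg(\Big(2+\frac{3S}{T}\Big)\prod_{i=1}^m\Big(3+\frac{4c_i}{T}\Big)-2\cdot3^m\bigg)
\leq4\cdot3^m\big(\exp(3S/T)-1\big)
\leq\frac{24}{25}.
\qedhere
\end{equation*}
\end{proof}

The \textsc{Partition} problem asks whether $\sum_i\sigma_ic_i=0$ for some choice of signs, and it is $\NP$-complete~\cite{Karp:72}.
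The exponential time hypothesis (ETH) asserts that \textsc{3Sat} on $\nu$ variables cannot be solved in time $2^{o(\nu)}$.
By the sparsification lemma~\cite{ImpagliazzoPZ:01}, the same then holds with $\nu$ the number of variables plus clauses.
The standard reduction from \textsc{3Sat} to \textsc{Partition} produces $O(\nu)$ numbers of $O(\nu)$ bits each, so under ETH, \textsc{Partition} cannot be solved in time $2^{o(m)}$ times a polynomial in the input length.

\begin{theorem}
\label{thm.exact}
Each problem in Problem~\ref{prob.main} is $\NP$-hard.
Under ETH, none of them can be solved in time $2^{o(n)}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
The common autocorrelation of the $x^\sigma$ is computable in polynomial time from $c_1,\ldots,c_m$.
If $\sum_i\sigma_ic_i=0$, then by Lemma~\ref{lem.flips}, $x^\sigma$ vanishes at $1$ and $n-1$ and is positive elsewhere.
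Otherwise, $x^\sigma$ has no zero entry, and $x_1^\sigma$ and $x_{n-1}^\sigma$ have opposite signs.
Taking $H=\{1\}$ and $k=n-1$, each of the three problems therefore has the same answer as \textsc{Partition}.
The second claim follows from $n=2m+5$.
\end{proof}

All solutions in this reduction are integral, so the versions of Problem~\ref{prob.main} that ask for $x\in\Z^{n+1}$ are $\NP$-complete.
Also, the exponent in Theorem~\ref{thm.exact} is optimal up to a constant factor.
Indeed, after substituting $x_t=u_t^2$, or after choosing a support, each problem asks whether one polynomial of degree at most $8$ in at most $n+1$ variables has a real zero.
This can be decided in time $2^{O(n)}$ times a polynomial in the input length~\cite{BasuPR:06}.

\section{Hardness at polynomial precision}

The entries $x_1^\sigma$ in the previous section are exponentially small compared with the rest of the signal, and \textsc{Partition} is easy when its numbers are small.
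We now need a construction in which nonnegativity imposes many equations at once.

Call $p\in\R^{n+1}$ \textit{symmetric} if $p^*=p$, and $d\in\R^{n+1}$ \textit{antisymmetric} if $d^*=-d$.
Put $e:=1+z^n$, and consider a signal $x=Le+p+d$ with $L$ very large.
Then
\begin{equation}
\label{eq.square}
xx^*=(Le+p)^2-d^2=L^2e^2+2Lep+p^2-d^2.
\end{equation}
The term of order $L$ nearly determines $p$.
At the roots of $e$ the large terms vanish, and there we learn the values of $d$, but only up to sign.
This leaves a sign retrieval problem like the one in~\cite{FickusMNW:14}.
Meanwhile, nonnegativity requires $|d_t|\leq p_t$ for $0<t<n$, so wherever $p_t$ is small, it imposes an approximate linear equation on the signs.

From now on $n$ is odd, and the roots of $e$ are $\omega_j:=-\exp(2\pi ij/n)$ for $j\in\Z_n$.
For $v\colon\Z_n\to\R$, we write $\hat v(t):=\sum_jv_j\exp(-2\pi ijt/n)$, and we call $v$ \textit{even} if $v_{-j}=v_j$ for all $j$.

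\begin{lemma}
\label{lem.nodes}
The following hold:
\begin{itemize}
\item[(a)] If $p$ is symmetric and $d$ is antisymmetric, then $p(\omega_j)\in i\R$ and $d(\omega_j)\in\R$.
\item[(b)] Setting $v_j:=d(\omega_j)$ gives a linear bijection between antisymmetric signals $d$ and even functions $v$. We have $\hat v(t)=(-1)^tnd_t$ for $0<t<n$, and $|d_t|\leq\max_j|v_j|$ for all $t$.
\item[(c)] If $\deg f\leq n$, then $\|f\|\leq\|ef\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For any real signal $f$ we have $f^*(\omega_j)=-\overline{f(\omega_j)}$, which gives (a).
Since $\omega_{-j}=\overline{\omega_j}$, the function $v$ in (b) is even.
Fourier inversion gives the stated formula, along with $\hat v(0)=n(d_0-d_n)=2nd_0$.
These imply the bound and injectivity, and both spaces have dimension $(n+1)/2$.
For (c), the numbers $f_0,\ldots,f_{n-1},f_n$ are the coefficients of $ef$ in degrees $0,\ldots,n-1,2n$.
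\end{proof}

Unlike in a general sign retrieval problem, we cannot choose the linear equations freely, since they must be of the form $\hat v(t)=0$.
However, if $n=PQ$ with $P$ and $Q$ coprime, then $v$ is a $P\times Q$ array, and equations of this form control its row and column sums.
This leads to the following problem:

\begin{problem}[\textsc{BalancedSigning}]
Given an $m\times m$ matrix $W$ with entries in $\{0,\ldots,m\}$, can one attach signs to its entries so that every row and every column sums to zero?
\end{problem}

This is an orientation problem for weighted bipartite graphs, and such problems are known to be hard~\cite{AsahiroMO:11}.
We include a short proof for the version we need.

\begin{lemma}
\label{lem.signing}
\textsc{BalancedSigning} is $\NP$-hard.
\end{lemma}

\begin{proof}
Given a family of three-element sets of variables, called clauses, it is $\NP$-complete to decide whether some assignment makes exactly one variable true in each clause~\cite{Schaefer:78,GareyJ:79}.
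Add one new variable to every clause.
Then an assignment exists precisely when there are signs $\tau_i$ that sum to zero on each enlarged clause: after a global sign change the new variable has sign $+1$, and we read $+1$ as true.

Let $k_i$ be the number of clauses containing the variable $i$, and discard variables with $k_i=0$.
The matrix has two rows $i,i'$ for each variable, two columns $c,c'$ for each clause, and one further column for each variable.
Put $1$ in positions $(i,c)$ and $(i',c')$ whenever $i\in c$.
Put $k_i$ in rows $i$ and $i'$ of the column belonging to $i$, and put zeros elsewhere.

Row $i$ sums to zero exactly when its $k_i$ entries in clause columns share a sign $\tau_i$ and the remaining entry has sign $-\tau_i$.
The same holds for row $i'$ with a sign $\tau_i'$.
The column of $i$ then sums to zero exactly when $\tau_i'=-\tau_i$, and the columns $c$ and $c'$ do so exactly when $\sum_{i\in c}\tau_i=0$.
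Padding with zeros makes the matrix square, and each $k_i$ is at most its size.
\end{proof}

Fix an instance $W$ of \textsc{BalancedSigning}.
By further padding, we may assume that $m$ exceeds any given absolute constant, and we do so without comment.
All implied constants below are absolute.
We have made no attempt to optimize the exponents.\\

\noindent
\textbf{Instance design}
\begin{itemize}
\item Put $P:=2m+1$, $Q:=2m+3$ and $n:=PQ$, and identify $j\in\Z_n$ with $(j\bmod P,\,j\bmod Q)$.
\item Define the even function $w$ by $w_{(\alpha,\beta)}=w_{(-\alpha,-\beta)}:=W_{\alpha\beta}$ for $1\leq\alpha,\beta\leq m$, and $w_j:=0$ elsewhere.
\item Let $H$ be the set of $t\in\{1,\ldots,n-1\}$ that are divisible by $P$ or by $Q$.
\item Put $K:=n^{10}$, $M:=n^{12}$ and $L:=n^{40}$.
\item Define the symmetric signal $b$ by $b_0=b_n:=0$, $b_t:=5n$ for $t\in H$, and $b_t:=Kn$ otherwise.
\item Take an antisymmetric integer signal $g$ with $Kw_j+n\leq g(\omega_j)\leq Kw_j+3n$ for all $j$.
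\item Output $y:=Le+b+g$.
\end{itemize}

To find $g$, use Lemma~\ref{lem.nodes}(b) to get the antisymmetric signal with values $Kw_j+2n$.
Replace each coefficient by an integer within $3/4$ of it, preserving antisymmetry.
This changes each value by at most $\frac34(n+1)\leq n$, and it only requires cosines to $O(\log n)$ bits, so $y$ is computable in polynomial time.
Since $m\leq\sqrt n/2$, we also have $\|b\|\leq M$ and $\|g\|\leq(n+1)(Km+3n)\leq M$.

The next lemma shows that every choice of signs is realized by a signal that is exactly homometric to $y$.

\begin{lemma}
\label{lem.existence}
For every even $\sigma\colon\Z_n\to\{\pm1\}$, there exist a symmetric $p$ and an antisymmetric $d$ such that $Le+p+d$ is homometric to $y$, and
\begin{equation*}
\|p-b\|\leq1,\qquad|d(\omega_j)-K\sigma_jw_j|\leq4n\quad\text{for all }j.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be the compact convex set of symmetric $p$ with $\|p-b\|\leq1/(3M)$.
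For $p\in\mathcal{B}$ we have $\big||p(\omega_j)|^2-|b(\omega_j)|^2\big|\leq1$.
Since $g(\omega_j)\geq n$, Lemma~\ref{lem.nodes}(b) provides an antisymmetric $d_p$, depending continuously on $p$, with
\begin{equation*}
d_p(\omega_j)=\sigma_j\sqrt{g(\omega_j)^2+|b(\omega_j)|^2-|p(\omega_j)|^2}.
\end{equation*}
The square root is within $1$ of $g(\omega_j)$.
Hence $|d_p(\omega_j)-K\sigma_jw_j|\leq4n$, and $\|d_p\|\leq(n+1)(Km+4n)\leq M$.

Now put $f_p:=b^2-g^2-p^2+d_p^2$.
By Lemma~\ref{lem.nodes}(a), $f_p$ vanishes at every $\omega_j$, and so it is divisible by $e$.
Also, $z^{2n}f_p(1/z)=f_p(z)$, so $f_p/e$ is a symmetric signal.
By Lemma~\ref{lem.nodes}(c),
\begin{equation*}
\bigg\|\frac{f_p}{2Le}\bigg\|\leq\frac{\|f_p\|}{2L}\leq\frac{5M^2}{2L}\leq\frac1{3M}.
\end{equation*}
Thus $p\mapsto b+f_p/(2Le)$ maps $\mathcal{B}$ continuously into itself, and it has a fixed point by Brouwer's theorem.
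At a fixed point, $2Lep+p^2-d_p^2=2Leb+b^2-g^2$.
By~\eqref{eq.square}, this says that $Le+p+d_p$ is homometric to $y$.
\end{proof}

Conversely, there are essentially no other solutions, even approximate ones.
We measure the error in the Fourier modulus by
\begin{equation*}
\dist(x,y):=\max_{|z|=1}\big||x(z)|-|y(z)|\big|.
\end{equation*}

\begin{lemma}
\label{lem.rigidity}
Suppose $x\in\R^{n+1}$ satisfies $\dist(x,y)\leq n^4$.
Then one of $\pm x$ equals $Le+p+d$, where $p$ is symmetric, $d$ is antisymmetric, and
\begin{equation*}
\|p-b\|\leq n^6,\qquad\big||d(\omega_j)|-Kw_j\big|\leq n^9\quad\text{for all }j.
\end{equation*}
\end{lemma}

\begin{proof}
On the unit circle $|y|\leq3L$, and so $\big||x|^2-|y|^2\big|\leq7Ln^4$.
Taking Fourier coefficients gives
\begin{equation}
\label{eq.close}
|a_s(x)-a_s(y)|\leq7Ln^4\quad\text{for all }s,\qquad\|xx^*-yy^*\|=O(Ln^5).
\end{equation}

We first show that $x$ is close to $\pm Le$.
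Observe that
\begin{equation*}
a_0(x)\pm2a_n(x)=(x_0\pm x_n)^2+\sum_{t=1}^{n-1}x_t^2.
\end{equation*}
For $y$, the expression with the minus sign is at most $4M^2\leq L$, and the one with the plus sign is $4L^2+O(L)$.
By~\eqref{eq.close},
\begin{equation*}
(x_0-x_n)^2+\sum_{t=1}^{n-1}x_t^2=O(Ln^4),\qquad(x_0+x_n)^2=4L^2+O(Ln^4).
\end{equation*}
Change the sign of $x$ if necessary so that $x_0+x_n\geq0$.
Then $x_0+x_n=2L+O(n^4)$, and so $u:=x-Le$ satisfies $\sum_tu_t^2=O(Ln^4)$.
By the Cauchy--Schwarz inequality, $\|u\|^2=O(Ln^5)$.
The same bound holds for $p:=(u+u^*)/2$ and $d:=(u-u^*)/2$.

Next, applying~\eqref{eq.square} to both $x$ and $y$ gives
\begin{equation*}
2Le(p-b)=(xx^*-yy^*)-p^2+d^2+b^2-g^2.
\end{equation*}
The right-hand side has norm $O(Ln^5)$, and so $\|p-b\|=O(n^5)$ by Lemma~\ref{lem.nodes}(c).

Finally, we evaluate at $\omega_j$.
By Lemma~\ref{lem.nodes}(a),
\begin{equation*}
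|x(\omega_j)|^2=|p(\omega_j)|^2+d(\omega_j)^2,\qquad|y(\omega_j)|^2=|b(\omega_j)|^2+g(\omega_j)^2.
\end{equation*}
Since $|y(\omega_j)|\leq2M$ and $\dist(x,y)\leq n^4$, the left-hand sides differ by $O(Mn^4)$.
Since $\|b\|\leq M$, the terms $|p(\omega_j)|^2$ and $|b(\omega_j)|^2$ differ by $O(Mn^5)$.
Hence $|d(\omega_j)^2-g(\omega_j)^2|=O(n^{17})$, which implies $\big||d(\omega_j)|-g(\omega_j)\big|=O(n^{17/2})$.
As $g(\omega_j)$ is within $3n$ of $Kw_j$, both claimed bounds hold for large $n$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm.main}
Let $y\in\Z^{n+1}$ and $H$ be constructed from $W$ as above.
\begin{itemize}
\item[(i)] If $W$ has a balanced signing, then $y$ is homometric to a real signal with strictly positive entries. Moreover, some nonnegative $\tilde x$ that vanishes on $H$ satisfies $\dist(\tilde x,y)\leq n^3$.
\item[(ii)] If $W$ has no balanced signing, then every $x\in\R^{n+1}$ with $\dist(x,y)\leq n^4$ has both a positive and a negative entry in $H$, and has no zero entry outside of $H$.
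\end{itemize}
\end{theorem}

\begin{proof}
For $v\colon\Z_n\to\R$, let $R_\alpha(v)$ denote the row sum of $v_j$ over $j\equiv\alpha\pmod P$.
Then
\begin{equation}
\label{eq.rows}
\hat v(Qs)=\sum_{\alpha\in\Z_P}R_\alpha(v)\exp(-2\pi i\alpha s/P).
\end{equation}
Inverting this transform, and noting that the term $s=0$ cancels in a difference, we obtain
\begin{equation}
\label{eq.rowbound}
|R_\alpha(v)-R_0(v)|\leq2\max_{t\in H}|\hat v(t)|.
\end{equation}
Both statements also hold for column sums, with $P$ and $Q$ interchanged.

(i) Extend a balanced signing of $W$ to an even function $\sigma\colon\Z_n\to\{\pm1\}$.
All row and column sums of $\sigma w$ vanish, so $\widehat{\sigma w}$ vanishes on $H$ by~\eqref{eq.rows}.
Let $x=Le+p+d$ be given by Lemma~\ref{lem.existence}.
By Lemma~\ref{lem.nodes}(b), we have $|d_t|\leq4n$ for $t\in H$, and $|d_t|\leq Km+4n$ for all $t$.
Since $|p_t-b_t|\leq1$, it follows that $0<x_t\leq10n$ for $t\in H$.
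For $t\notin H$, we have $x_t\geq Kn-1-Km-4n>0$.
Let $\tilde x$ be obtained from $x$ by setting the entries in $H$ to zero.
Then $\dist(\tilde x,y)\leq\|\tilde x-x\|\leq10n|H|\leq n^3$.

(ii) The claim is unaffected by negating $x$, so we may write $x=Le+p+d$ as in Lemma~\ref{lem.rigidity}.
Then $|d_t|\leq Km+n^9$ for all $t$, and so for $t\notin H$,
\begin{equation*}
x_t\geq Kn-n^6-Km-n^9>0.
\end{equation*}
Now suppose that $x$ does not take both signs on $H$.
The set $H$ is invariant under $t\mapsto n-t$, and so for $t\in H$ we have $p_t^2-d_t^2=x_tx_{n-t}\geq0$.
This gives $|d_t|\leq|p_t|\leq2n^6$.
Put $v_j:=d(\omega_j)$, and choose signs $\sigma_j$ with $v_j=\sigma_j|v_j|$.
Then $|\hat v(t)|\leq2n^7$ on $H$, and $|v_j-K\sigma_jw_j|\leq n^9$ for all $j$.
Since $w$ vanishes on row $0$ and each row has $Q$ entries, \eqref{eq.rowbound} gives
\begin{equation*}
K|R_\alpha(\sigma w)|=K|R_\alpha(\sigma w)-R_0(\sigma w)|\leq4n^7+2Qn^9<K,
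\end{equation*}
where the last step uses $Q=O(\sqrt n)$.
But $R_\alpha(\sigma w)$ is an integer, so it is zero.
The same argument applies to the columns.
Thus $\sigma$ restricts to a balanced signing of $W$, a contradiction.
\end{proof}

Recall that a problem is \textit{strongly $\NP$-hard} if it is $\NP$-hard even when the integers in its input are written in unary.
In the following corollary, $\|y\|_2$ denotes the Euclidean norm.

\begin{corollary}
\label{cor.strong}
\textsc{NonnegativeRetrieval} is strongly $\NP$-hard.
Furthermore, for each of the three types of constraint set $\mathcal{C}$ in Problem~\ref{prob.main}, it is $\NP$-hard to distinguish between
\begin{equation*}
\inf_{x\in\mathcal{C}}\dist(x,y)\leq\varepsilon\|y\|_2
\qquad\text{and}\qquad
\inf_{x\in\mathcal{C}}\dist(x,y)>2\varepsilon\|y\|_2,
\end{equation*}
where $\varepsilon=n^{-37}$ and $y$ is an integer signal with entries of polynomial size.
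\end{corollary}

\begin{proof}
We have $L\leq\|y\|_2\leq2L$, so the autocorrelation of $y$ consists of integers of absolute value at most $4n^{80}$.
The first claim then follows from Lemma~\ref{lem.signing} and Theorem~\ref{thm.main}.
For the second, note that $n^3\leq\varepsilon\|y\|_2\leq2n^3$.
Use $H$ for the support constraint and $k=n+1-|H|$ for the sparsity constraint.
In case (i) of Theorem~\ref{thm.main}, $\tilde x$ satisfies all three constraints.
In case (ii), no signal with $\dist(x,y)\leq n^4$ satisfies any of them.
\end{proof}

A proposed solution $x$ can be tested in polynomial time, since sampling the circle approximates $\dist(x,y)$ to within $1$.
Consequently, unless $\mathsf{P}=\NP$, no algorithm running in time polynomial in the input length and $1/\varepsilon$ can find a point of $\mathcal{C}$ with relative error $2\varepsilon$ whenever one with relative error $\varepsilon$ exists.
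For nonnegativity, this holds even under the promise that an exact solution exists.

\section{Images and periodic signals}

In two or more dimensions, almost every signal is an irreducible polynomial, and so it is determined by its autocorrelation up to sign, shift and reversal~\cite{BruckS:79,Hayes:82}.
This does not help in the worst case.
Nor does it help to replace the autocorrelation by the circular autocorrelation $s\mapsto\sum_{t\in\Z_\ell}x_tx_{t+s}$, which is the data available in crystallography~\cite{Elser:18}.

\begin{theorem}
\label{thm.extensions}
For every fixed $D\geq2$, the three problems in Problem~\ref{prob.main} are $\NP$-hard for signals on $\{0,\ldots,n\}^D$, and the nonnegative problem is strongly $\NP$-hard.
It is also strongly $\NP$-hard to decide whether a given integer sequence is the circular autocorrelation of a nonnegative signal on $\Z_\ell$.
\end{theorem}

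\begin{proof}
Let $y\in\Z^{n+1}$ be an instance from Section~2 or~3, so that $y_0y_n\neq0$.
Put $G(z):=1+z+\cdots+z^n$ and $Y:=y(z_1)G(z_2)\cdots G(z_D)$.
Suppose a real signal $X$ on $\{0,\ldots,n\}^D$ satisfies $XX^*=YY^*$, where the star reverses every variable.
Each irreducible factor of $YY^*$ involves only one variable, and so $X=x(z_1)h_2(z_2)\cdots h_D(z_D)$ for real polynomials of degree at most $n$.
On the unit circle, each $|h_i|$ is a constant multiple of $|G|$.
Since $G$ has $n$ distinct roots there, $h_i$ is a multiple of $G$.
Thus the signals homometric to $Y$ are exactly $x(z_1)G(z_2)\cdots G(z_D)$ with $x$ homometric to $y$.
Each of these consists of $(n+1)^{D-1}$ copies of $x$, so the constraints transfer directly.
The autocorrelation grows by a factor of at most $(n+1)^{D-1}$, and the first claim follows from Theorem~\ref{thm.exact} and Corollary~\ref{cor.strong}.

For the periodic case, take $y$ from Section~3 and pad it with zeros to any period $\ell\geq3n+1$ of polynomial size.
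Its circular autocorrelation vanishes outside of $[-n,n]$ modulo $\ell$.
Suppose $x\geq0$ has the same circular autocorrelation.
Since no cancellation can occur, every difference of two points in the support of $x$ lies in $[-n,n]$ modulo $\ell$.
Translate $x$ so that $0$ is in its support, and represent the support by integers in $[-n,n]$.
No integer in $(n,2n]$ is congruent to one in $[-n,n]$, so the support has diameter at most $n$.
Hence a translate of $x$ is supported in $\{0,\ldots,n\}$.
For such signals, the circular and ordinary autocorrelations carry the same information because $\ell\geq2n+1$.
The periodic instance therefore has the same answer as the original one.
\end{proof}

These are worst-case results, and they leave two natural cases open.
First, for support and sparsity constraints with exact data, we have only proved hardness for integers written in binary, because the fixed point in Lemma~\ref{lem.existence} has small entries on $H$ rather than zeros.
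Second, the relative accuracy in Corollary~\ref{cor.strong} is an inverse polynomial, and our instances are dominated by their two end entries.
This suggests the following problem:
For fixed $\varepsilon>0$, can a nonnegative signal be fitted to consistent Fourier magnitudes, within relative error $\varepsilon$, in polynomial time?

\end{document}
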